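# Efficient Estimation of Incidence from Survivors' Histories under Unknown Differential Mortality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In retrospective surveys, life histories are collected only from people who are alive at the interview. When mortality depends on the state a person occupies, the recalled transition rates are biased. Existing corrections require state-specific death rates from another source, or follow-up of the respondents. We show that neither is needed. In an age-dependent Markov multistate model, one survey of survivors identifies all transition intensities between live states and all differences in mortality. We derive the efficient influence curve for cumulative incidence rates and lifetime risks, show that it is doubly robust, and give a necessary and sufficient condition for regular root-$n$ estimation. A closed-form estimator is efficient whenever this condition holds, and remains asymptotically normal when it fails. It requires no smoothness of the intensities or of the age density, and allows the disease state to be empty at birth. Its worst-case mean squared error has order $n^{-1}\log n$, which is the minimax rate. Without the Markov property, the minimax rate is $n^{-2/3}$.

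## 1. Introduction

A retrospective survey samples living people and asks when the events of their lives took place. Health surveys record ages at diagnosis, and demographic surveys record birth, marriage and migration histories. Such data are subject to selection by survival. If a disease raises mortality, people with an early onset are less likely to be interviewed, and their onsets go unreported. The survey contains no deaths from which to measure this loss.

Hoem (1969) formulated the problem for Markov multistate models. Among survivors to age $a$, the intensity of a transition at an earlier age is multiplied by the ratio of the probabilities of surviving to $a$ from the destination and origin states. Conventional analyses therefore assume non-differential mortality, under which the ratio is one. Aalen et al. (1980) and Borgan and Gill (1982) studied related retrospective designs, and Keiding (1991, 2006) reviewed the subject. The assumption is implausible for most serious chronic diseases.

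Under differential mortality, available methods use additional data. Podgor and Leske (1986) combined prevalence with known mortality risks, and Keiding et al. (1989) weighted recalled onsets by survival probabilities from historical records. In the other direction, Brinks et al. (2019) recovered excess mortality from prevalence and known incidence. A second group of methods follows the respondents after the survey (Addona et al., 2009; Carone et al., 2012), as does recent work on biobanks (Zucker and Gorfine, 2026). This leaves open how well incidence can be estimated from the survey alone when differential mortality is unknown.

We answer this question in Hoem's model. Selection by survival distorts a Markov history read forwards, but not the same history read backwards from the current state. The survey also gives the prevalence of each state at each age. Reverse time intensities and prevalences together determine the forward intensities. The main technical difficulty is that disease states are usually empty at birth, so that the reverse time intensities are unbounded and their risk sets are small. We allow this throughout, and show that it costs exactly a factor $\log n$ in minimax mean squared error.

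The time reversal formula for Markov chains is classical (Kolmogorov, 1936). Reverse time hazards were used for truncated data by Lagakos et al. (1988) and Keiding and Gill (1990). Wang et al. (2022) constructed a doubly robust estimating function for left truncation from a backwards martingale integral, and we use an augmentation term of that kind. To our knowledge, root-$n$ estimation, the efficiency bound and the minimax rates for survivor-only data under unknown differential mortality are new.

Section 2 sets up the notation. Section 3 treats identification, the efficient influence curve and double robustness. Section 4 gives the estimator and its optimality properties, and Section 5 removes the Markov assumption. Section 6 discusses limitations. All proofs are in the Supplementary Material.

## 2. Notation and Preliminaries

Rescale age so that the survey covers $[0,1]$. Let $X(t)$ be the right-continuous state of a person at age $t$. It takes values in a finite set $\mathcal X$ of live states until the age at death $T>0$. Discrete covariates may be included in the state. We write $\mathrm{pr}^*$ and $E^*$ for the law of a cohort followed from birth, and $\mathrm{pr}$ and $E$ for the law of a respondent. Throughout, $0/0=0$.

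Until Section 5, $X$ is a Markov process. Its intensity from live state $l$ to live state $m\ne l$ is $\lambda_{lm}(t)$, and its death intensity in state $l$ is $\mu_l(t)$. A dot in place of a state denotes summation over that state. Define the life table, the prevalences and the all-cause mortality by
$$
S(t)=\mathrm{pr}^*(T>t),\qquad p_l(t)=\mathrm{pr}^*\{X(t)=l\mid T>t\},\qquad \bar\mu=\sum_l p_l\mu_l=-S'/S .
$$
The forward equation gives, almost everywhere,
$$
p_l'=\sum_{m\neq l}p_m\lambda_{ml}-p_l(\lambda_{l\cdot}+\mu_l-\bar\mu). \tag{1}
$$
The reverse time intensity from $l$ to $m$ is
$$
\alpha_{lm}=p_m\lambda_{ml}/p_l \quad\text{on } \{p_l>0\}, \tag{2}
$$
and is set to zero elsewhere.

For a respondent of age $A$ we observe $O=(A,\{X(t):t\le A\})$. Let $N_{ml}$ be the counting measure of the recalled ages of transitions from $m$ to $l$. Put
$$
Y_l(t)=1\{A\ge t,\ X(t)=l\},\qquad y_l(t)=E\,Y_l(t),\qquad dM_{ml}=dN_{ml}-Y_l\alpha_{lm}\,dt .
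$$
The risk indicator in $M_{ml}$ refers to the *destination* of the transition. The relevant filtration decreases with age:
$$
\mathcal F_t=\sigma\{A,\ X(A),\ X(s): t\le s\le A\}.
$$

Fix live states $j\ne k$, a horizon $t_0\in(0,1)$, and a known measurable weight $\nu$ that satisfies $|\nu|\le1$ and vanishes outside $[0,t_0]$. Let $D$ be either $\{j\}$ or $\mathcal X$, and write $p_D=\sum_{l\in D}p_l$. Our estimand is
$$
\theta=\int_0^{t_0}\nu(t)\frac{f(t)}{p_D(t)}\,dt,\qquad f=p_j\lambda_{jk}. \tag{3}
$$
With $D=\{j\}$ and $\nu=1$, it is the cumulative intensity $\int_0^{t_0}\lambda_{jk}$. With $D=\mathcal X$ and $\nu=S$ taken from an all-cause life table, it is the expected number of transitions by age $t_0$. In the illness–death model, this is the lifetime risk of disease up to that age.

We abbreviate $N=N_{jk}$, $M=M_{jk}$, $Y=Y_k$, $y=y_k$, $\alpha=\alpha_{kj}$ and $q=p_k/p_D$.

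## 3. Identification, influence curve and double robustness

### 3.1 Identification via time reversal

Fix a constant $L\ge2$.

**Assumption 1 (Markov model).** The process $X$ is Markov with measurable intensities, and $\lambda_{l\cdot}+\mu_l\le L$ for all $l$.

**Assumption 2 (Sampling of survivors).** The age $A$ has a density $h$ on $[0,1]$ with $1/L\le h\le L$. Given $A=a$, the recalled history has law $\mathrm{pr}^*(\cdot\mid T>a)$.

The density $h$ is unknown. It absorbs variation in birth numbers and age-dependent response rates. Assumption 2 does require accurate recall, and the same transition intensities and mortality differences in all birth cohorts.

**Lemma 1 (Time reversal).** *Under Assumptions 1 and 2, the density of $O$ at a history $x$ of length $a$ is*
$$
h(a)\,p_{x(a)}(a)\prod_{t:\,x(t-)\ne x(t)}\alpha_{x(t)x(t-)}(t)\ \exp\Big\{-\int_0^a\alpha_{x(t)\cdot}(t)\,dt\Big\}. \tag{4}
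$$
*The processes $t\mapsto M_{ml}((t,1])$ are orthogonal backwards martingales for $\{\mathcal F_t\}$, with predictable variations $\int_t^1Y_l\alpha_{lm}\,ds$. Moreover,*
$$
L^{-1}e^{-L}(1-t)\,p_l(t)\le y_l(t)\le e^L p_l(t). \tag{5}
$$

**Theorem 1 (Identification).** *Under Assumptions 1 and 2, the law of $O$ determines $p$ and $\alpha$ through*
$$
p_l(t)=\mathrm{pr}\{X(A)=l\mid A=t\},\qquad E\,dN_{ml}(t)=y_l(t)\alpha_{lm}(t)\,dt .
$$
*Almost everywhere on $\{p_l>0\}$,*
$$
\lambda_{lm}=\frac{p_m}{p_l}\,\alpha_{ml},\qquad \mu_l-\bar\mu=\alpha_{l\cdot}-\lambda_{l\cdot}-\frac{p_l'}{p_l}. \tag{6}
$$
*Adding a common function of age to all the $\mu_l$ leaves the law of $O$ unchanged. The law of $O$ and the life table $S$ together determine the cohort law on $[0,1]$.*

For example, take the illness–death model with everyone born healthy, constant incidence $\lambda$, and excess mortality also equal to $\lambda$. Respondents of age $a$ report the biased intensity $\lambda/\{1+\lambda(a-t)\}$ at age $t$. The prevalence odds are $\lambda t$ and the reverse time hazard of onset is $1/t$. Their product is the true incidence.

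### 3.2 Efficient influence curve

We need positivity only for the denominator in (3).

**Assumption 3 (Positivity).** $p_D\ge1/L$ on $[0,t_0]$.

This is automatic when $D=\mathcal X$. Let $\mathcal M(L)$ be the model defined by Assumptions 1–3. In this model,
$$
\theta=\int_0^{t_0}\nu\, q\,\alpha\,dt. \tag{7}
$$

Because mortality is unknown, the factors $h$, $p$ and $\alpha$ in (4) can be varied separately. Consider
$$
h^\epsilon=h(1+\epsilon s),\qquad p^\epsilon_l=\frac{p_le^{\epsilon g_l}}{\sum_mp_me^{\epsilon g_m}},\qquad \alpha^\epsilon_{lm}=\alpha_{lm}(1+\epsilon\beta_{lm}). \tag{8}
$$
Here $s$ is bounded with $E\,s(A)=0$, and each $g_l$ is Lipschitz. Each $\beta_{lm}$ is bounded and vanishes on $\{p_l<\eta\}$ for some $\eta>0$.

**Lemma 2 (Tangent space).** *At any law in $\mathcal M(L)$, the perturbation (8) defines, for small $|\epsilon|$, a regular parametric submodel of $\mathcal M(L+1)$. The closed linear span of the scores is the orthogonal sum*
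$$
\dot{\mathcal P}=L_0^2\{A,X(A)\}\ \oplus\ \Big\{\sum_{l\ne m}\int\beta_{lm}\,dM_{ml}:\ \sum_{l\ne m}\int\beta_{lm}^2y_l\alpha_{lm}\,dt<\infty\Big\},
$$
*where the first summand consists of the centred square integrable functions of $(A,X(A))$.*

Regularity and efficiency below refer to these submodels. Define
$$
\varphi_1=\int_0^{t_0}\frac{\nu q}{y}\,dM,\qquad 
\varphi_2=\frac{\nu\alpha}{h\,p_D}(A)\,\big[1\{X(A)=k\}-q(A)1\{X(A)\in D\}\big],
$$
and
$$
J=\int_0^{t_0}\nu^2p_k\alpha^2\,dt=\int_0^{t_0}\frac{\nu^2f^2}{p_k}\,dt .
$$

**Proposition 1 (Efficient influence curve).** *Fix a law in $\mathcal M(L)$.*

*(i) If $J<\infty$, the efficient influence curve of $\theta$ is $\varphi=\varphi_1+\varphi_2$. The efficiency bound is*
$$
\sigma^2=\int_0^{t_0}\nu^2\Big(\frac{q^2\alpha}{y}+\frac{\alpha^2v}{h\,p_D^2}\Big)dt,
$$
*where $v=p_k(1+q)$ for $D=\{j\}$, and $v=p_k(1-p_k)$ for $D=\mathcal X$.*

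*(ii) If $J=\infty$, the Cramér–Rao bounds of the submodels (8) are unbounded, and there is no regular root-$n$ consistent estimator of $\theta$.*

**Remark 1.** The condition $J<\infty$ plays the role of the integrability condition of Woodroofe (1985) for truncated data. It holds if $p_k(0)>0$. In the illness–death model with everyone born healthy and $\nu=1$, it holds if $\lambda_{jk}(t)$ has order $t^\kappa$ near zero for some $\kappa>0$. It fails if incidence is bounded away from zero at birth.

### 3.3 Doubly robust estimating function

Let $\tilde q$ and $\tilde\alpha$ be working versions of $q$ and $\alpha$. Keep $y$ and $hp_D$, which are marginal features of the observed data, at their true values. The influence curve gives the estimating function
$$
\begin{aligned}
U(\theta;\tilde q,\tilde\alpha)={}&\int_0^{t_0}\nu\tilde q\tilde\alpha\,dt-\theta+\int_0^{t_0}\frac{\nu\tilde q}{y}\,(dN-Y\tilde\alpha\,dt)\\
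&+\frac{\nu\tilde\alpha}{h\,p_D}(A)\big[1\{X(A)=k\}-\tilde q(A)1\{X(A)\in D\}\big].
\end{aligned}
$$

**Theorem 2 (Population double robustness).** *Under Assumptions 1–3, suppose that $\tilde q/p_k$ and $p_k\tilde\alpha$ are bounded. At the true $\theta$,*
$$
E\,U(\theta;\tilde q,\tilde\alpha)=-\int_0^{t_0}\nu\,(\tilde q-q)(\tilde\alpha-\alpha)\,dt .
$$
*In particular, the mean is zero if $\tilde q=q$ or $\tilde\alpha=\alpha$.*

## 4. Estimation

### 4.1 The estimator

Let $O_1,\dots,O_n$ be independent copies of $O$. Write $N_+$, $Y_+$ and $M_+$ for the sums of $N$, $Y$ and $M$ over respondents.

Divide $[0,t_0)$ into $B=\lceil n^{2/3}\rceil$ bins $I_b=[(b-1)\delta,b\delta)$ of width $\delta=t_0/B$. Among respondents with $A_i\in I_b$, let $K_b$ count those currently in state $k$, and let $K_b^D$ count those currently in $D$. Put
$$
\hat q_b=\frac{K_b}{K_b^D+\iota},\qquad \iota=1(D=\{j\}).
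$$
Adding one to the denominator of an odds is a familiar bias correction (Jewell, 1986).

Set $\hat q=0$ on $I_1$, and $\hat q=\hat q_b$ on the *next* bin $I_{b+1}$. Our estimator is
$$
\hat\theta=\int_0^{t_0}\nu(t)\,\hat q(t)\,\frac{dN_+(t)}{Y_+(t)}. \tag{9}
$$
Thus each recalled transition at age $t$ is divided by the number of respondents who recall being in the destination state at that age. It is then weighted by the prevalence, or prevalence odds, among respondents slightly younger than $t$.

The construction has two useful properties. First, $\hat q$ depends only on current ages and states, so it is predictable in reverse time and no cross-fitting is needed. Second, prevalence at a younger age is at most $e^L$ times prevalence at age $t$. Shifting the bins therefore keeps the weights small where $\alpha$ is large.

### 4.2 Risk bound and asymptotic efficiency

**Theorem 3.** *There are constants $C$ and $n_0$, depending only on $L$ and $t_0$, such that the following hold at every law in $\mathcal M(L)$.*

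*(i) For $n\ge n_0$, $E(\hat\theta-\theta)^2\le Cn^{-1}\{1+\min(J,\log n)\}$.*

*(ii) If $J<\infty$, then*
$$
\hat\theta-\theta=\frac1n\sum_{i=1}^n\varphi(O_i)+o_p(n^{-1/2}).
$$
*Hence $\hat\theta$ is regular and efficient, and $n^{1/2}(\hat\theta-\theta)\to N(0,\sigma^2)$ in distribution.*

*(iii) If $J=\infty$, there are constants $s_n\to\infty$ with $s_n^2\le C\log n$ such that $n^{1/2}(\hat\theta-\theta)/s_n\to N(0,1)$ in distribution.*

By Proposition 1 and part (ii), regular root-$n$ estimation is possible if and only if $J<\infty$.

Inference does not require knowing which case holds. Split the sample into a fixed number of groups of equal size, compute (9) in each, and form the Student interval from these estimates, as in Ibragimov and Müller (2010). By parts (ii) and (iii), its coverage tends to the nominal level unless $\nu f=0$ almost everywhere.

**Remark 2 (Partial recall).** It suffices to record the current state, the age at which it was entered, and the preceding state. Replace $Y$ by $Y^\circ(t)=1\{A\ge t,\ X=k\text{ on }[t,A]\}$, and $dN$ by $Y^\circ dN$. The process $Y^\circ$ is predictable in reverse time. Its mean satisfies (5), because the probability of remaining in a state is at least $e^{-L}$. The risk bound and limit laws then hold by the same proof, with $y$ replaced by $E\,Y^\circ$.

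**Remark 3 (Deaths by state).** Suppose that $S$ is known, and let $\chi$ be Lipschitz and vanish outside $(0,t_0)$. Integrating the forward equation by parts gives
$$
E^*[\chi(T)1\{X(T-)=k\}]=\int\chi'Sp_k\,dt+\sum_{l\ne k}\int\chi S\,(p_l\lambda_{lk}-p_k\lambda_{kl})\,dt .
$$
The terms in the sum have the form (3). The first term is a prevalence integral of the kind used by Sullivan (1971). Its estimator $\int\chi'S\hat q\,dt$, with $D=\mathcal X$, has mean squared error $O(n^{-1})$ by the bounds on $R_3$ and $R_4$ in Section S6. The left side is therefore estimable with mean squared error $O(n^{-1}\log n)$, although no death is observed.

### 4.3 Minimax optimality

The logarithm in Theorem 3 cannot be removed.

**Theorem 4.** *Suppose that $\nu\ge\nu_0>0$ on $[0,t_0]$. There are $c,C>0$ such that, for all large $n$,*
$$
c\,\frac{\log n}{n}\le\inf_{\tilde\theta}\ \sup_{\mathcal M(L)}E(\tilde\theta-\theta)^2\le C\,\frac{\log n}{n},
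$$
*where the infimum is over all estimators. The lower bound holds already in the illness–death model with $h=1$ and $S(t)=e^{-t}$ known.*

## 5. Estimation without the Markov property

Mortality may depend on the time since onset, or on other features of the history. Let $\mathcal N(L)$ be the model in which Assumptions 2 and 3 hold, and all intensities are arbitrary predictable functions of the history with sum at most $L$.

Define $f$ by requiring that the expected number of cohort transitions from $j$ to $k$ in $dt$ be $S(t)f(t)\,dt$, and define $\theta$ by (3). This agrees with the earlier definition on $\mathcal M(L)$, and retains the interpretation as a cumulative rate or a lifetime risk.

Only events shortly before the interview now escape selection. Restricting attention to such events is common demographic practice, and we show that it is rate optimal. Take bins as in Section 4.1, but with $B=\lceil n^{1/3}\rceil$. Let $N^{(i)}$ be the value of $N$ for respondent $i$, and put
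$$
\check\theta=\sum_{b=1}^{B-1}\frac{G_b}{1+K^D_{b+1}},\qquad G_b=\sum_{i=1}^n1(A_i\in I_{b+1})\int_{I_b}\nu\,dN^{(i)}.
$$

**Theorem 5.** *For all large $n$, $\sup_{\mathcal N(L)}E(\check\theta-\theta)^2\le Cn^{-2/3}$. If $\nu\ge\nu_0>0$ on $[0,t_0]$, every estimator has maximum mean squared error at least $cn^{-2/3}$ over $\mathcal N(L)$. The lower bound holds even if $h$ and $S$ are known, and the only departure from the Markov property is duration-dependent mortality after onset.*

## 6. Discussion

We have determined how much a survey of survivors reveals about incidence under unknown differential mortality. In the Markov model, cumulative rates and lifetime risks are estimable at the parametric rate, apart from a sharp logarithmic loss caused by initially empty states. Without the Markov property, the optimal error has order $n^{-1/3}$.

The main substantive restrictions lie in Assumption 2. We do not treat cohort trends in incidence or excess mortality, recall error, or participation that depends on the current state. The model is partly testable. In the illness–death case, (4) implies that onset age and current age are quasi-independent among the cases, which can be examined with the test of Tsai (1990).

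The results here are theoretical, and we have not studied the finite-sample choice of bin width. Extensions to continuous covariates and to repeated surveys also remain to be developed.

# Supplementary Material

## S1. Preliminaries

Positive constants $c,C$ depend only on $L$ and $t_0$, and on $\nu_0$ in the lower bounds. They may change between occurrences, and $n$ is taken to be sufficiently large. We use three standard results.

* **Stochastic integrals** (Andersen et al., 1993, Chapter II). Let a counting process have intensity $a$ and martingale $M$, and let $H$ be predictable. If $E\int H^2a\,dt<\infty$, then $\int H\,dM$ has mean zero and variance $E\int H^2a\,dt$. By Lenglart's inequality, a sequence of such integrals tends to zero in probability if $\int H^2a\,dt$ does.
* **Convolution theorem** (van der Vaart, 1998, Theorem 8.8). In a regular parametric model, the limit law of a regular estimator is the convolution of some law with a centred normal law whose variance is the Cramér–Rao bound.
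* **Two-point bound** (Tsybakov, 2009, Theorem 2.2). If $n\,\mathrm{KL}(P_1,P_0)\le C$, every estimator has mean squared error at least $e^{-C}\{\theta(P_1)-\theta(P_0)\}^2/16$ under one of the two laws.

Since $|\lambda_{l\cdot}+\mu_l-\bar\mu|\le L$, equation (1) implies
$$
|p_l'|\le2L,\qquad p_l(s)\le e^Lp_l(t)\quad(s\le t),\qquad \sum_{m\ne l}p_m\lambda_{ml}\le p_l'+Lp_l. \tag{S1}
$$
As $p_l'=0$ almost everywhere on $\{p_l=0\}$, the inflow to $l$ vanishes almost everywhere on that set. In particular $f=p_k\alpha$ almost everywhere, and $f\le L$.

The next inequality replaces a positivity assumption on $p_k$.

**Lemma S1.** *For every nonincreasing $\psi:(0,1]\to[0,\infty)$,*
$$
\int_{\{p_k>0\}} f\,\psi(p_k)\,dt\le(1+L)\int_0^1\psi(x)\,dx .
$$

*Proof.* By monotone convergence we may take $\psi$ bounded, and extend it to zero by its limit. By (S1), the left side is at most
$$
\int_0^1 p_k'\psi(p_k)\,dt+L\int_0^1 p_k\psi(p_k)\,dt .
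$$
The first integral equals $\int_{p_k(0)}^{p_k(1)}\psi\le\int_0^1\psi$. For the second, monotonicity gives $x\psi(x)\le\int_0^1\psi$. ∎

## S2. Martingale theory

*Proof of Lemma 1.* Almost surely, $p_{X(t)}(t)>0$ for all $t\le A$. Indeed, this holds at birth, no jump enters a state at an age where its prevalence is zero, and positivity persists by (S1).

Consider such a history, with successive states $x_0,\dots,x_r$ and jump ages $a_1<\dots<a_r$. Put $a_0=0$ and $a_{r+1}=a$. Since $S(a)=\exp(-\int_0^a\bar\mu)$, its density given $A=a$ is
$$
p_{x_0}(0)\prod_{i=1}^r\lambda_{x_{i-1}x_i}(a_i)\prod_{i=0}^r\exp\Big\{-\int_{a_i}^{a_{i+1}}(\lambda_{x_i\cdot}+\mu_{x_i}-\bar\mu)\,dt\Big\}. \tag{S2}
$$
Dividing (1) by $p_l$ gives
$$
(\log p_l)'=\alpha_{l\cdot}-(\lambda_{l\cdot}+\mu_l-\bar\mu). \tag{S3}
$$
The $i$th exponential in (S2) therefore equals
$$
\frac{p_{x_i}(a_{i+1})}{p_{x_i}(a_i)}\exp\Big(-\int_{a_i}^{a_{i+1}}\alpha_{x_i\cdot}\,dt\Big).
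$$
Collecting the prevalence factors at each jump and using (2) gives (4).

Given $(A,X(A))$, the last two factors in (4) are the path density of a Markov jump process run backwards from age $A$ with intensities $\alpha_{lm}$. They integrate to one over the histories just considered, so this process gives the conditional law of the history.

Its compensator for jumps from $l$ to $m$ is $Y_l\alpha_{lm}\,dt$. The process $Y_l$ is predictable in reverse time, because $A$ is known initially and $X$ is right-continuous in age. The number of jumps has all exponential moments, since the forward intensities are bounded and $S\ge e^{-L}$. Different counting processes do not jump together. This proves the martingale assertions.

Finally,
$$
y_l(t)=p_l(t)\int_t^1h(a)\,\frac{\mathrm{pr}^*\{T>a\mid X(t)=l\}}{\mathrm{pr}^*(T>a\mid T>t)}\,da .
$$
Both probabilities lie in $[e^{-L},1]$, which gives (5). ∎

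## S3. Identification

*Proof of Theorem 1.* The formula for $p_l$ follows from Assumption 2, and continuity determines $p_l$ at every age. The formula for $\alpha_{lm}$ follows from Lemma 1. It determines $\alpha_{lm}$ almost everywhere, because $y_l(t)>0$ whenever $p_l(t)>0$ and $t<1$. The identities (6) are (2) and (S3).

Adding a common function $\kappa$ to the death intensities multiplies both $S(a)$ and the density of every surviving history by $\exp(-\int_0^a\kappa)$. Their ratio is unchanged. If $S$ is known, so is $\bar\mu$. Then $p(0)$ and all intensities out of occupied states are determined. ∎

## S4. Derivation of the efficient influence curve

*Proof of Lemma 2.* Take the initial law $p^\epsilon(0)$ and the intensities
$$
\lambda^\epsilon_{ml}=\lambda_{ml}\,e^{\epsilon(g_l-g_m)}(1+\epsilon\beta_{lm}),
$$
$$
\mu^\epsilon_l=\mu_l+\kappa|\epsilon|+(\alpha^\epsilon_{l\cdot}-\alpha_{l\cdot})-(\lambda^\epsilon_{l\cdot}-\lambda_{l\cdot})-\epsilon g_l' .
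$$
The functions $\alpha_{lm}\beta_{lm}$ are bounded, so all changes are uniformly $O(\epsilon)$. A large constant $\kappa$ makes every $\mu_l^\epsilon$ nonnegative.

Put $u_l(t)=S(t)p_l(t)\exp\{\epsilon g_l(t)-\kappa|\epsilon|t\}$. Then $\sum_{m\ne l}u_m\lambda^\epsilon_{ml}=u_l\alpha^\epsilon_{l\cdot}$. Together with (S3), this gives
$$
u_l'=\sum_{m\ne l}u_m\lambda^\epsilon_{ml}-u_l(\lambda^\epsilon_{l\cdot}+\mu^\epsilon_l)
$$
almost everywhere, with both sides zero on $\{p_l=0\}$. By uniqueness for the forward equation, the new prevalences are proportional to $u_l$, and so equal $p_l^\epsilon$. By (2), the new reverse time intensities are $\alpha^\epsilon$. For small $|\epsilon|$, the law belongs to $\mathcal M(L+1)$.

By (4), the likelihood ratio is smooth in $\epsilon$. Near zero, its square root and the first two derivatives of that square root are bounded by an exponential function of the number of jumps. The submodel is therefore differentiable in quadratic mean, with score
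$$
\mathcal S=s(A)+g_{X(A)}(A)-\sum_lp_l(A)g_l(A)+\sum_{l\ne m}\int\beta_{lm}\,dM_{ml}. \tag{S4}
$$
The first three terms range over a dense subset of $L_0^2\{A,X(A)\}$. The permitted $\beta_{lm}$ are dense in $L^2(y_l\alpha_{lm}\,dt)$. The martingale integrals have mean zero given $(A,X(A))$, which proves orthogonality. ∎

*Proof of Proposition 1.* Since $q\alpha=f/p_D$ is bounded, we may differentiate (7) along (8):
$$
\dot\theta=\int_0^{t_0}\nu q\alpha\Big(\beta_{kj}+g_k-\frac{\sum_{l\in D}p_lg_l}{p_D}\Big)dt .
$$
By (5), $q/y$ is bounded. Thus $\varphi_1$ is square integrable, and $E(\varphi_1\mathcal S)=\int\nu q\alpha\beta_{kj}\,dt$.

Also $E|\varphi_2|\le2\int|\nu|q\alpha\,dt<\infty$ and $E(\varphi_2\mid A)=0$. For scores with $\beta=0$, conditioning on $A$ gives
$$
E(\varphi_2\mathcal S)=E\{\varphi_2\,g_{X(A)}(A)\}=\int_0^{t_0}\frac{\nu\alpha}{p_D}\Big(p_kg_k-q\sum_{l\in D}p_lg_l\Big)dt=\dot\theta. \tag{S5}
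$$
Direct calculation gives $E\varphi_2^2=\int\nu^2\alpha^2v/(hp_D^2)\,dt$. On $\{p_k>1/2\}$, $\alpha$ is bounded. On $\{p_k\le1/2\}$, we have $p_k/2\le v\le(1+L)p_k$. Hence $E\varphi_2^2<\infty$ if and only if $J<\infty$.

If $J<\infty$, these identities and orthogonality give $\dot\theta=E(\varphi\mathcal S)$ for every score (S4). Since $\varphi\in\dot{\mathcal P}$, it is the efficient influence curve. Its variance is $E\varphi_1^2+E\varphi_2^2=\sigma^2$.

Now let $J=\infty$, and suppose that the Cramér–Rao bounds $\dot\theta^2/E\mathcal S^2$ were bounded. Take $s=0$ and $\beta=0$. By (S5), $g\mapsto E\{\varphi_2g_{X(A)}(A)\}$ would be bounded in the $L^2$ norm on Lipschitz functions. It would then have a square integrable representer. Lipschitz test functions determine an integrable function, so this representer would equal $\varphi_2$, a contradiction.

A probability law cannot have normal convolution factors of arbitrarily large variance. The convolution theorem therefore excludes regular estimators. ∎

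## S5. Double robustness of the estimating function

*Proof of Theorem 2.* The boundedness assumptions make every term integrable. By Lemma 1, the counting process integral has mean $\int\nu\tilde q(\alpha-\tilde\alpha)\,dt$. Conditioning on $A$, the last term has mean $\int\nu\tilde\alpha(q-\tilde q)\,dt$. Adding these to $\int\nu(\tilde q\tilde\alpha-q\alpha)\,dt$ gives the result. ∎

## S6. Asymptotics

### S6.1 Bounds for the binned estimator

Write $\bar n=n\delta$, which has order $n^{1/3}$. Put
$$
\pi_b=\int_{I_b}hp_k\,dt,\qquad \rho_b=\int_{I_b}hp_D\,dt,\qquad q_b=\pi_b/\rho_b .
$$
Then $c\delta\le\rho_b\le C\delta$, and $q_b\le L$ is a weighted average of the Lipschitz function $q$ over $I_b$. By (S1), for $t\in I_{b+1}$,
$$
q_b\le Cp_k(t),\qquad |q_b-q(t)|\le C\min\{\delta,p_k(t)\}. \tag{S6}
$$
Define the linear term and remainder
$$
V_b=\frac{K_b-q_bK_b^D}{n\rho_b},\qquad e_b=\hat q_b-q_b-V_b .
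$$

**Lemma S2.** *The following bounds hold.*

*(a) $EV_b^2\le Cq_b/\bar n$ and $Ee_b^2\le Cq_b/\bar n^2$.*

*(b) For any real numbers $\omega_b$, $E(\sum_b\omega_be_b)^2\le C\bar n^{-2}\sum_b\omega_b^2q_b$.*

*(c) For $t<t_0$ and $p=p_k(t)$,*
$$
E\frac{\hat q(t)^2}{1+Y_+(t)}\le C\,\frac{p^2+p/\bar n}{1+np},\qquad 
E[\hat q(t)^21\{Y_+(t)=0\}]\le C(p^2+p/\bar n)e^{-cnp}.
$$

*Proof.* (a) The variables $W=K_b-q_bK_b^D$ and $Z=K_b^D-n\rho_b$ are sums of $n$ independent copies of bounded centred variables $w$ and $z$. These satisfy $Ew^2\le C\delta q_b$ and $Ez^2\le C\delta$. Hence $EW^2\le C\bar nq_b$, which proves the first bound. Also
$$
E(W^2Z^2)\le nE(w^2z^2)+3n^2Ew^2\,Ez^2\le C\bar n^2q_b .
$$
Outside the event $\mathcal E=\{K_b^D<n\rho_b/2\}$,
$$
|e_b|=\Big|\frac{W-q_b\iota}{K_b^D+\iota}-\frac{W}{n\rho_b}\Big|\le C\frac{|W|(1+|Z|)}{\bar n^2}+C\frac{q_b}{\bar n}.
$$
This contributes at most $Cq_b/\bar n^2$ to $Ee_b^2$.

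On $\mathcal E$, use the crude bound $e_b^2\le Cn^2\{1(K_b\ge1)+q_b^2\}$. Chernoff's inequality gives $\mathrm{pr}(\mathcal E\mid O_i)\le Ce^{-c\bar n}$ for each $i$. A union bound over respondents then gives
$$
\mathrm{pr}(K_b\ge1,\mathcal E)\le Cn\pi_be^{-c\bar n}.
$$
Thus $\mathcal E$ contributes at most $Cq_bn^3e^{-c\bar n}\le Cq_b/\bar n^2$.

(b) Let $n_b$ count the respondents with age in $I_b$ and current state in $D\cup\{k\}$. Given all the $n_b$, the counts $K_b$ are independent binomial variables, and each $V_b$ has conditional mean zero.

If $D=\mathcal X$, then $E(\hat q_b\mid n_b)=q_b1(n_b>0)$. If $D=\{j\}$, the success probability is $\xi=q_b/(1+q_b)$, and
$$
E(\hat q_b\mid n_b)=\sum_{r=1}^{n_b}\binom{n_b}{r-1}\xi^r(1-\xi)^{n_b-r}=q_b(1-\xi^{n_b}).
$$
In both cases $|E(e_b\mid n_b)|\le q_b\{L/(1+L)\}^{n_b}$. The second moment of this bound is at most $q_b^2e^{-c\bar n}$. Conditional independence and the Cauchy–Schwarz inequality give
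$$
E\Big(\sum_b\omega_be_b\Big)^2\le\sum_b\omega_b^2Ee_b^2+Be^{-c\bar n}\sum_b\omega_b^2q_b^2 .
$$
Part (a) completes the proof of (b).

(c) The claim is trivial on $I_1$. For $t\in I_{b+1}$, part (a) and (S6) give $E\hat q_b^2\le C(p^2+p/\bar n)$.

Condition on which respondents have ages in $I_b$, and on their data. None of them contributes to $Y_+(t)$. If there are at most $n/2$ of them, $Y_+(t)$ is binomial with at least $n/2$ trials and success probability at least $y(t)\ge cp$. The conditional means of $1/\{1+Y_+(t)\}$ and $1\{Y_+(t)=0\}$ are then at most $C/(1+np)$ and $e^{-cnp}$.

The event that $I_b$ contains more than $n/2$ respondents has probability at most $Ce^{-cn}$, even given one observation. By the union bound used in (a), it contributes at most $Cpn^3e^{-cn}$ to either expectation. This is absorbed in the stated bounds after decreasing $c$. ∎

In the rest of Section S6, sums over $b$ are restricted to $b<B$ with $\pi_b>0$. If $\pi_b=0$, then $\hat q_b=q_b=0$ almost surely. Put
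$$
\omega_b=\int_{I_{b+1}}\nu\alpha\,dt,\qquad J_n=\delta^{-1}\sum_b\omega_b^2q_b .
$$
These quantities are finite by (S6).

**Lemma S3.** $J_n\le C\min(J,\log n)$.

*Proof.* For $g\in L^2(p_k\,dt)$, the Cauchy–Schwarz inequality and (S6) give
$$
\delta^{-1}\sum_bq_b\Big(\int_{I_{b+1}}g\,dt\Big)^2\le C\int_0^{t_0}p_kg^2\,dt. \tag{S7}
$$
Taking $g=\nu\alpha$ gives $J_n\le CJ$.

For the other bound, split $\nu\alpha$ according to whether $p_k>\delta$. By (S7) and Lemma S1, the part on $\{p_k>\delta\}$ contributes at most
$$
C\int \frac{f}{p_k+\delta}\,dt\le C\log n .
$$
For the remaining part, (S6) and Lemma S1 give
$$
\sum_bq_b^{1/2}\int_{I_{b+1}}\alpha\,1(p_k\le\delta)\,dt\le C\int fp_k^{-1/2}1(p_k\le\delta)\,dt\le C\delta^{1/2}.
$$
The sum of the squares of these nonnegative terms is at most $C\delta$, so this part contributes at most $C$ to $J_n$. ∎

### S6.2 Proof of Theorem 3

Let $\bar q=0$ on $I_1$ and $\bar q=q_b$ on $I_{b+1}$ for every $b<B$. Since $Y_+\ge1$ at each jump of $N_+$, we have $\hat\theta-\theta=R_1+R_2+R_3+R_4$, where
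$$
R_1=\int\nu\hat q\,\frac{1(Y_+>0)}{Y_+}\,dM_+,\qquad R_2=-\int\nu\hat q\,1(Y_+=0)\,\alpha\,dt,
$$
$$
R_3=\sum_b\omega_b(\hat q_b-q_b),\qquad R_4=\int\nu(\bar q-q)\,\alpha\,dt .
$$

**Part (i).** The integrand of $R_1$ is bounded and predictable for the joint reverse time filtration. By Lemma S2(c), the identity $\alpha=f/p_k$, and Lemma S1,
$$
ER_1^2\le C\int f\,\frac{p_k+1/\bar n}{1+np_k}\,dt\le\frac Cn+\frac{C\log n}{n\bar n}\le \frac Cn .
$$
The same lemmas and Minkowski's inequality give
$$
(ER_2^2)^{1/2}\le C\int f\,\{1+(\bar np_k)^{-1/2}\}e^{-cnp_k}\,dt\le C(n\bar n)^{-1/2}.
$$
The first bin contributes at most $C\delta$ to $|R_4|$. By (S6) and Lemma S1,
$$
|R_4|\le C\delta+C\int f\min(1,\delta/p_k)\,dt\le C\delta\log n .
$$

To treat $R_3$, define
$$
\phi_n(O)=\sum_b\frac{\omega_b}{\rho_b}\,1(A\in I_b)\big[1\{X(A)=k\}-q_b1\{X(A)\in D\}\big].
$$
Each summand has mean zero, and $E\phi_n^2\le CJ_n$. By Lemma S2(b),
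$$
R_3=\frac1n\sum_{i=1}^n\phi_n(O_i)+\sum_b\omega_be_b,\qquad E\Big(\sum_b\omega_be_b\Big)^2\le\frac{CJ_n}{n\bar n}.
$$
These bounds and Lemma S3 prove (i). They also show that, whether or not $J$ is finite,
$$
\hat\theta-\theta=R_1+\frac1n\sum_{i=1}^n\phi_n(O_i)+o_p(n^{-1/2}). \tag{S8}
$$

**Part (ii).** The predictable variation of $n^{1/2}\{R_1-n^{-1}\sum_i\varphi_1(O_i)\}$ is
$$
\int\nu^2\Big\{\hat q\,\frac{n1(Y_+>0)}{Y_+}-\frac qy\Big\}^2\frac{Y_+}{n}\,\alpha\,dt. \tag{S9}
$$
Fix $\eta>0$. By Lemma S2(c) and (5), the part of (S9) over $\{p_k<\eta\}$ has mean at most
$$
C\int f\,1(p_k<\eta)\,dt+\frac{Cn}{\bar n}\int\frac{f}{1+np_k}\,dt\le C\eta+\frac{C\log n}{\bar n}.
$$

On $\{p_k\ge\eta\}\cap[0,t_0]$, the function $\alpha$ is bounded and $y$ is bounded away from zero. Lemma S2(a) and (S6) give $E\int_0^{t_0}(\hat q-q)^2\,dt\to0$. The process $Y$ is a difference of monotone processes with integrable envelopes, so the Glivenko–Cantelli argument gives $\sup_t|Y_+/n-y|\to0$ in probability. This part of (S9) therefore tends to zero in probability.

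Letting $\eta\downarrow0$ and applying Lenglart's inequality, we obtain
$$
R_1=\frac1n\sum_{i=1}^n\varphi_1(O_i)+o_p(n^{-1/2}).
$$

It remains to show that $\phi_n\to\varphi_2$ in $L^2$. Define $\Pi_ng=\rho_b^{-1}\int_{I_{b+1}}g\,dt$ on each retained bin $I_b$, and $\Pi_ng=0$ elsewhere. By (S7), these operators are uniformly bounded on $L^2([0,t_0],p_k\,dt)$.

For bounded $g$, Lebesgue's differentiation theorem gives $\Pi_ng\to g/(hp_D)$ boundedly and almost everywhere on $\{p_k>0\}$. Bounded functions are dense, so the convergence holds in norm for every $g$ in this space. As $J<\infty$, we may take $g=\nu\alpha$.

Suppose first that $q_b$ is replaced by $q(A)$ in $\phi_n$. The squared $L^2$ distance from $\varphi_2$ is then at most
$$
C\int p_k\Big\{\Pi_n(\nu\alpha)-\frac{\nu\alpha}{hp_D}\Big\}^2dt\to0 .
$$
Since $(q_b-q)^2\le C\delta(q_b+q)$ on $I_b$, the replacement itself has squared $L^2$ norm at most
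$$
C\delta\sum_b\omega_b^2\pi_b/\rho_b^2\le C\delta J_n\to0 .
$$
Thus $\phi_n\to\varphi_2$ in $L^2$. Both have mean zero, so (S8) gives the stated expansion. Regularity and efficiency follow from Proposition 1 and Le Cam's third lemma.

**Part (iii).** Write $\phi_n=\phi_n^{(1)}+\phi_n^{(2)}$, where $\phi_n^{(1)}$ contains the bins with $q_b\ge n^{-1/2}$. Both parts have mean zero.

For a bin in $\phi_n^{(2)}$, (S6) gives $p_k\le Cn^{-1/2}$ on $I_{b+1}$. By (S6) and Lemma S1,
$$
E|\phi_n^{(2)}|\le2\sum_{b:\,q_b<n^{-1/2}}|\omega_b|q_b\le C\int f\,1(p_k\le Cn^{-1/2})\,dt\le Cn^{-1/2}.
$$
Since $R_1=O_p(n^{-1/2})$, (S8) yields
$$
n^{1/2}(\hat\theta-\theta)=n^{-1/2}\sum_{i=1}^n\phi_n^{(1)}(O_i)+O_p(1).
$$

Put $s_n^2=E\{\phi_n^{(1)}\}^2$, which is at most $C\log n$ by Lemma S3. The function $\alpha$ is locally bounded on $\{p_k>0\}$, so Lebesgue's differentiation theorem gives $\phi_n^{(1)}\to\varphi_2$ almost surely. As $E\varphi_2^2=\infty$, Fatou's lemma gives $s_n\to\infty$.

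For a bin in $\phi_n^{(1)}$, (S6) gives $\alpha\le Cn^{1/2}$ on $I_{b+1}$. Hence $|\phi_n^{(1)}|\le Cn^{1/2}=o(n^{1/2}s_n)$. Lindeberg's condition holds, and the result follows. ∎

### S6.3 Proof of Theorem 4

The upper bound is Theorem 3(i). For the lower bound, use only the states $j$ and $k$, with everyone born in $j$, no recovery, and $h=1$.

For a function $u$ with $1/4\le u\le3/8$ and $|u'|\le1/8$, set
$$
\lambda_{jk}(t)=\frac{u(t)}{1-tu(t)},\qquad \mu_j(t)=1+\frac{tu'(t)}{1-tu(t)},\qquad \mu_k(t)=1-\frac{u'(t)}{u(t)}.
$$
The forward equation is solved by $S(t)=e^{-t}$ and $p_k(t)=tu(t)$. The intensities are nonnegative, total intensities are at most $2$, and $p_j\ge5/8$. The law therefore belongs to $\mathcal M(L)$.

Here $f=u$, and $\alpha(t)=1/t$ does not depend on $u$. By (4), two such laws differ only in the conditional law of $X(A)$ given $A$.

Take $u_0=1/4$ and $u_1=1/4+g$, where
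$$
g(t)=\frac{\epsilon}{t+r},\qquad r=n^{-1/8},\qquad \epsilon=(n\log n)^{-1/2}.
$$
Both $g$ and $g'$ tend to zero uniformly, so $u_1$ is admissible for large $n$. Bounding the divergence of Bernoulli laws by their chi-square divergence gives
$$
n\,\mathrm{KL}(P_1,P_0)\le n\int_0^1\frac{t^2g(t)^2}{(t/4)(1-t/4)}\,dt\le6n\epsilon^2\log(1+1/r)\le C .
$$

The function $f/p_D$ equals $u$ or $u/(1-tu)$. In both cases its derivative with respect to $u$ is at least one. Hence
$$
\theta(P_1)-\theta(P_0)\ge\nu_0\,\epsilon\log(1+t_0/r)\ge c\,(n^{-1}\log n)^{1/2}.
$$
The two-point bound completes the proof. ∎

## S7. Estimation without the Markov property

*Proof of Theorem 5.*

**Upper bound.** Now $\delta$ has order $n^{-1/3}$, and $\rho_b=\int_{I_b}hp_D\,dt$ as before. The intensity bound implies that $S\ge e^{-L}$ and that the prevalences are Lipschitz. It also implies that the number of cohort transitions in a bin is stochastically dominated by a Poisson variable of mean $L\delta$. Consequently,
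$$
E\{N(I_b)^r\mid A\}\le C\delta\qquad(1\le r\le4). \tag{S10}
$$

Let $t\in I_b$ and $a\in I_{b+1}$. Given any history ending with a transition to $k$ at age $t$, the probability of surviving to $a$ lies in $[e^{-2L\delta},1]$. So does $S(a)/S(t)$. Therefore
$$
E\Big(\int_{I_b}\nu\,dN\ \Big|\ A=a\Big)=\int_{I_b}\nu f\,dt+O(\delta^2).
$$
Also $\rho_{b+1}^{-1}\int_{I_{b+1}}h\,da=1/p_D(t)+O(\delta)$.

It follows that $\theta^\circ=\sum_{b<B}G_b/(n\rho_{b+1})$ has bias $O(\delta)$, including the contribution of the omitted last bin. It is an average of $n$ independent terms, each with second moment at most $C/\delta$ by (S10). Thus
$$
E(\theta^\circ-\theta)^2\le C\{\delta^2+(n\delta)^{-1}\}.
$$

Since $n\delta^2\to\infty$, expanding the fourth moment and using (S10) gives $\|G_b\|_4\le Cn\delta^2$. For the denominator, use the binomial fourth moment on $\{K_{b+1}^D\ge n\rho_{b+1}/2\}$ and Chernoff's inequality on its complement. This gives
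$$
\Big\|\frac1{1+K_{b+1}^D}-\frac1{n\rho_{b+1}}\Big\|_4\le C(n\delta)^{-3/2}.
$$
By the inequalities of Hölder and Minkowski,
$$
\|\check\theta-\theta^\circ\|_2\le CB\,n\delta^2(n\delta)^{-3/2}\le C(n\delta)^{-1/2}.
$$
The mean squared error of $\check\theta$ is therefore at most $Cn^{-2/3}$.

**Lower bound.** Again take $h=1$ and the illness–death model with everyone born in $j$. Put $r=n^{-1/3}$ and $g(x)=(r-x)_+/8$. Let $u$ be either $u_0=1/4$ or $u_1=1/4+g$, and write $p(t)=\int_0^tu(x)\,dx$. Set
$$
\lambda_{jk}(t)=\frac{u(0)}{1-p(t)},\qquad \mu_j(t)=1+\frac{u(t)-u(0)}{1-p(t)},
$$
and let mortality at duration $x$ after onset be $1-u'(x)/u(x)$. These intensities are nonnegative, total intensities are at most $2$, and $1-p\ge5/8$.

The probability of being healthy at age $t$ is $e^{-t}\{1-p(t)\}$. The density of onset at age $t$ together with survival to age $a\geq t$ is $e^{-a}u(a-t)$. Hence $S(a)=e^{-a}$, $p_k=p$ and $f=u(0)$, and both laws belong to $\mathcal N(L)$.

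Given $A=a$, a respondent is healthy with probability $1-p(a)$. Otherwise the duration since onset has subdensity $u$ on $[0,a]$. The chi-square bound gives
$$
n\,\mathrm{KL}(P_1,P_0)\le n\Big\{4\int_0^1g^2\,dx+\frac43\Big(\int_0^1g\,dx\Big)^2\Big\}\le Cnr^3=C .
$$
Passing from $u_0$ to $u_1$ raises $f$ by $r/8$ at every age and does not raise $p_D$. Thus $\theta(P_1)-\theta(P_0)\ge\nu_0t_0r/8$, and the two-point bound gives the result. ∎
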